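\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ff}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\aaa}{\mathcal A}
\newcommand{\pp}{\mathcal P}
\newcommand{\qq}{\mathcal Q}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem*{emc}{Erd\H os Matching Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{The Erd\H os Matching Conjecture and the golden ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How large can a family of $k$-subsets of an $n$-set be if no $s+1$ of its members are pairwise disjoint? Frankl and Kupavskii showed that the answer is $\binom nk-\binom{n-s}k$, as Erd\H os had predicted, whenever $n\ge\frac53sk-\frac23s$ and $s$ exceeds an absolute constant. We give a short, self-contained proof of their theorem, using only shifting, double counting and a bound on a variance. The argument shows that $s\ge30000$ suffices, and that $\frac53$ may be lowered to $\frac{1+\sqrt5}2+o(1)$.
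\end{abstract}

\maketitle

\section{Introduction}

This note concerns an old question of Erd\H os about matchings in hypergraphs. Let $n,k,s$ be positive integers and put $[n]:=\{1,\ldots,n\}$. The \emph{matching number} $\nu(\ff)$ of a family $\ff\subset\binom{[n]}k$ is the largest number of pairwise disjoint members of $\ff$. Write $m(n,k,s)$ for the largest size of such a family with $\nu(\ff)\le s$. There are two obvious candidates for the optimum:
\[
\aaa:=\Big\{A\in\binom{[n]}k:A\cap[s]\ne\emptyset\Big\}
\qquad\text{and}\qquad \binom{[k(s+1)-1]}k.
\]

\begin{emc}[\cite{E}]
If $n\ge k(s+1)$, then
\[
m(n,k,s)=\max\Big\{\binom nk-\binom{n-s}k,\ \binom{k(s+1)-1}k\Big\}.
\]
\end{emc}

The cases $s=1$, $k=2$ and $k=3$ are theorems of Erd\H os, Ko and Rado \cite{EKR}, Erd\H os and Gallai \cite{EG} and Frankl \cite{F17}, respectively. For general $k$, the optimality of $\aaa$ was established in wider and wider ranges by Erd\H os \cite{E}, Bollob\'as, Daykin and Erd\H os \cite{BDE}, Huang, Loh and Sudakov \cite{HLS}, and Frankl \cite{F13}, who reached $n\ge(2s+1)k-s$. Frankl and Kupavskii \cite{FK} then obtained the following result, with an unspecified absolute constant in place of $30000$.

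\begin{thm}\label{main}
If $s\ge30000$ and $n\ge\frac53sk-\frac23s$, then
\begin{equation}\label{eqmain}
m(n,k,s)=\binom nk-\binom{n-s}k.
\end{equation}
\end{thm}

Their proof uses the eigenvalues of Kneser graphs, a martingale inequality, an induction on $k$ that starts from the case $k=3$, and numerical estimates checked by computer for all $k\le2\cdot10^4$.

Much wider ranges were reached in 2026. For fixed $k$ and $s\ge s_0(k)$, Cao, Liu and Zhang \cite{CLZ} treated $n\ge(k+1)s$, and Chi, Sun and Wang \cite{CSW} treated all $n$. Because $s_0$ depends on $k$, these results do not contain Theorem~\ref{main}. Iarovikova et al.\ \cite{I} proved the conjecture for all $n$ above an absolute constant, which does imply the theorem of \cite{FK}. Their argument builds on \cite{CSW} and goes through fractional matchings, L\'evy processes, junta approximation and two stability theorems. A proof for all $s$ above an absolute constant is also announced in \cite{LS}; see also \cite{R}. (We have not seen the full texts of these last two preprints.)

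Our purpose is to prove Theorem~\ref{main} from scratch by elementary means. We keep Frankl's scheme \cite{F13}, in which a random matching is used to weigh the members of $\ff$ that avoid $[s+1]$ against the non-members that meet $[s+1]$ once. From \cite{FK} we take the idea that concentration reduces the problem to bounding the density of the former sets. That bound is the laborious step in \cite{FK}. The new idea here is to obtain it from the members that meet $[s+1]$ \emph{twice}. If many members avoid $[s+1]$, then, by taking shadows, many meet it once and many meet it twice, and the three kinds together supply $s+1$ disjoint sets. We also show that a bound on the variance is all the concentration one needs. In fact, we get \eqref{eqmain} for every $s$ and every $n\ge s+(k-1)(\varphi s+8\sqrt s)$, where
\[
\varphi:=\frac{1+\sqrt5}2=1.618\ldots
\]

Section~\ref{secprel} deals with shifting and shadows, and Section~\ref{secvar} with the variance. Both contain known facts, which we prove for completeness. Theorem~\ref{main} is proved in Section~\ref{secproof}.

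\section{Preliminaries}\label{secprel}

Let $Y$ be a finite set of integers and $\G\subset\binom Yl$. The \emph{density} of $\G$ is $|\G|/\binom{|Y|}l$, and its \emph{shadow} $\partial\G$ consists of all $(l-1)$-subsets of members of $\G$. We call $\G$ \emph{shifted} if $(G\setminus\{y\})\cup\{x\}\in\G$ whenever $y\in G\in\G$, $x\in Y\setminus G$ and $x<y$. Shifting goes back to \cite{EKR}, and the following reduction is standard.

\begin{lem}[see \cite{F87}]\label{lemshift}
The maximum $m(n,k,s)$ is attained by a shifted family.
\end{lem}

\begin{proof}
Among the extremal families choose $\ff$ with $\sum_{F\in\ff}\sum_{z\in F}z$ minimal. Fix $x<y$, and let $F^*$ be the image of $F$ under the transposition of $x$ and $y$. Replace $F\in\ff$ by $F^*$ whenever $y\in F$, $x\notin F$ and $F^*\notin\ff$. The resulting family has the same size. If a matching in it uses a new set, then that set covers $x$, and applying the transposition to the whole matching gives a matching in $\ff$. So the matching number has not increased. By minimality no set was replaced, and thus $\ff$ is shifted.
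\end{proof}

For $n\ge s+1$, a shifted family $\ff\subset\binom{[n]}k$ and $S\subset[s+1]$, put
\[
Y:=[n]\setminus[s+1],\qquad \ff(S):=\{F\cap Y:F\in\ff,\ F\cap[s+1]=S\}.
\]
Each $\ff(S)$ is a shifted family on $Y$, and $\ff(\{1\})\supset\ldots\supset\ff(\{s+1\})$. We single out
\[
\G_0:=\ff(\emptyset),\qquad\G_1:=\ff(\{s+1\}),\qquad\G_2:=\ff(\{s,s+1\}).
\]
The members of $\G_d$ have size $k-d$, and shiftedness gives
\begin{gather}
G\cup S\in\ff\quad\text{for all }G\in\G_d\text{ and }S\in\binom{[s+1]}d,\label{eqext}\\
\partial\G_0\subset\G_1,\qquad\partial\G_1\subset\G_2.\label{eqnest}
\end{gather}

\subsection{Shadows and the sizes of $\G_0,\G_1,\G_2$}
The first inequality below follows from a shadow bound in \cite{FK}, and the second from one in \cite{F13}. Frankl's induction from \cite{F13} proves both at once.

\begin{lem}\label{lemshadow}
If $\ff\subset\binom{[n]}k$ is shifted, $n\ge s+1$ and $\nu(\ff)\le s$, then
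\[
|\G_0|\le\frac{k-1}k\,s\,|\G_1|\qquad\text{and}\qquad|\G_1|\le s\,|\G_2|.
\]
\end{lem}

\begin{proof}
We use induction on $n$, for all $k$ simultaneously. If $k=1$, then $\ff\subset\binom{[s]}1$ and $\G_0=\G_1=\emptyset$. So let $k\ge2$.

Suppose that $n<k(s+1)$, and let $d\in\{0,1\}$. By \eqref{eqnest}, each member of $\G_d$ contains $k-d$ members of $\G_{d+1}$. Since $|Y|\le(k-1)(s+1)-1$, each member of $\G_{d+1}$ lies in at most $|Y|-(k-2)\le(k-1)s$ members of $\G_d$. Hence $(k-d)|\G_d|\le(k-1)s|\G_{d+1}|$, as required.

Now suppose that $n\ge k(s+1)$, and consider the shifted families
\[
\ff':=\{F\in\ff:n\notin F\},\qquad\ff'':=\{F\setminus\{n\}:n\in F\in\ff\}
\]
on $[n-1]$. Clearly $\nu(\ff')\le s$. Also $\nu(\ff'')\le s$. Indeed, $s+1$ disjoint members of $\ff''$ would leave at least $s+1$ elements of $[n]$ uncovered, and adding a different one to each would give, by shiftedness, $s+1$ disjoint members of $\ff$. Each $|\G_d|$ is the sum of the corresponding quantities for $\ff'$ and $\ff''$. Since $\frac{k-2}{k-1}\le\frac{k-1}k$, it remains to add up the inequalities for these two families.
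\end{proof}

\section{Intersections of shifted families with random matchings have small variance}\label{secvar}

The next proposition is a special case of the negative association of random permutations, due to Joag-Dev and Proschan \cite{JP}. It takes the place of the eigenvalue estimates in \cite{FK}.

\begin{prop}\label{propneg}
Let $\pp\subset\binom Ya$ and $\qq\subset\binom Yb$ be shifted, where $a+b\le|Y|$. If $(A,B)$ is a uniformly random pair of disjoint subsets of $Y$ of sizes $a$ and $b$, then
\[
\Pr[A\in\pp,\ B\in\qq]\le\Pr[A\in\pp]\Pr[B\in\qq].
\]
\end{prop}

\begin{proof}
We use induction on $|Y|$. There is nothing to prove if $a=0$ or $b=0$. Otherwise put $y:=\min Y$, and let $\xi$ and $\zeta$ be the indicators of $y\in A$ and $y\in B$. Let $u_0$ and $u_1$ be the densities of the shifted families
\[
\pp_0:=\{P\in\pp:y\notin P\},\qquad\pp_1:=\{P\setminus\{y\}:y\in P\in\pp\}
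\]
on $Y\setminus\{y\}$, and define $v_0,v_1$ from $\qq$ in the same way. By shiftedness, $\partial\pp_0\subset\pp_1$. As deleting a random element from a uniformly random $a$-set gives a uniformly random $(a-1)$-set, we get $u_0\le u_1$. Likewise, $v_0\le v_1$.

Given $(\xi,\zeta)$, the sets $A\setminus\{y\}$ and $B\setminus\{y\}$ form a uniformly random pair of disjoint subsets of $Y\setminus\{y\}$ of sizes $a-\xi$ and $b-\zeta$. By induction,
\[
\Pr[A\in\pp,\ B\in\qq]\le\E[u_\xi v_\zeta]=\E[u_\xi]\E[v_\zeta]+(u_1-u_0)(v_1-v_0)\Cov[\xi,\zeta].
\]
Here $\E[u_\xi]=\Pr[A\in\pp]$, $\E[v_\zeta]=\Pr[B\in\qq]$, and $\Cov[\xi,\zeta]\le0$ because $\xi\zeta=0$.
\end{proof}

\begin{lem}\label{lemvar}
Let $\G\subset\binom Yl$ be a shifted family of density $\alpha$, where $l\ge0$, and let $|Y|\ge tl$. Take a uniformly random sequence $B_1,\ldots,B_t$ of pairwise disjoint $l$-subsets of $Y$, and let $\eta$ be the number of indices $i$ with $B_i\in\G$. Then $\Var[\eta]\le\E[\eta]=\alpha t$.
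\end{lem}

\begin{proof}
The variable $\eta$ is a sum of $t$ indicators, each with mean $\alpha$ and variance at most $\alpha$. By Proposition~\ref{propneg}, no two of them have positive covariance.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secproof}

We establish a somewhat stronger statement, in which $s$ is arbitrary.

\begin{thm}\label{golden}
The equality \eqref{eqmain} holds whenever $n\ge s+(k-1)(\varphi s+8\sqrt s)$.
\end{thm}

Theorem~\ref{main} follows, since $\frac53sk-\frac23s=s+(k-1)\cdot\frac53s$ and $8/\sqrt s<0.047<\frac53-\varphi$ for $s\ge30000$.

The case $k=1$ is trivial, so let $k\ge2$. The family $\aaa$ gives the lower bound in \eqref{eqmain}. By Lemma~\ref{lemshift}, it remains to fix a shifted $\ff\subset\binom{[n]}k$ with $\nu(\ff)\le s$ and to show that $|\ff|\le|\aaa|$. We use the notation of Section~\ref{secprel} and put
\begin{equation}\label{eqt}
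N:=|Y|=n-s-1,\qquad t:=\Big\lfloor\frac N{k-1}\Big\rfloor\ge\varphi s+8\sqrt s-2.
\end{equation}
The family $\aaa$ contains every $k$-set with at least two elements in $[s+1]$, and exactly $s\binom N{k-1}$ other sets. It is therefore enough to prove that
\begin{equation}\label{eqgoal}
|\G_0|+\sum_{i=1}^{s+1}|\ff(\{i\})|\le s\binom N{k-1}.
\end{equation}

Let $\alpha_d$ be the density of $\G_d$, and put $g:=|\G_0|/\binom N{k-1}$. Lemma~\ref{lemshadow} gives
\begin{equation}\label{eqg}
g=\frac{N-k+1}k\,\alpha_0\le s\alpha_1\le s.
\end{equation}
In terms of densities, the same lemma reads $(N-k+1+d)\alpha_d\le(k-1)s\alpha_{d+1}$ for $d=0,1$. Since $N-k+1\ge(k-1)(t-1)\ge(k-1)\varphi s$, we obtain
\begin{equation}\label{eqgrow}
\alpha_1\ge\varphi\alpha_0,\qquad\alpha_2\ge\varphi\alpha_1.
\end{equation}

The proof rests on two lemmas. The first says that $\G_0$ is always small. It does the job of the appendix of \cite{FK}.

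\begin{lem}\label{lemsmall}
We have $g\le s/\varphi^2+\sqrt{2s}$.
\end{lem}

The second says that a small $\G_0$ is paid for by the sets missing from the families $\ff(\{i\})$. Its first case is Frankl's argument \cite{F13}, and its second case is a second-moment version of the key lemma of \cite{FK}.

\begin{lem}\label{lempay}
Put $\mu:=tg/s$. If $t\ge2s+1$ or $t-\mu\ge s+1+\frac32\sqrt s$, then \eqref{eqgoal} holds.
\end{lem}

Before proving the lemmas, we deduce Theorem~\ref{golden} from them. By Lemma~\ref{lempay}, we may assume that $t\le2s$. Then \eqref{eqt} gives $6\sqrt s\le8\sqrt s-2\le(2-\varphi)s<s$, so $\sqrt s>6$. Using Lemma~\ref{lemsmall}, the identity $1-\varphi^{-2}=\varphi^{-1}$ and \eqref{eqt}, we get
\[
t-\mu\ \ge\ \frac t\varphi-2\sqrt{2s}\ \ge\ s+\Big(\frac8\varphi-2\sqrt2\Big)\sqrt s-\frac2\varphi\ \ge\ s+2\sqrt s-2\ \ge\ s+1+\frac32\sqrt s.
\]
Thus Lemma~\ref{lempay} applies and yields \eqref{eqgoal}.

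\subsection{Proof of Lemma~\ref{lemsmall}}
Put $r:=\lfloor N/k\rfloor\ge(N-k+1)/k$. List the elements of $Y$ in a uniformly random order, and cut the first $rk$ terms into $r$ blocks of length $k$. For $d\in\{0,1,2\}$, call a block \emph{$d$-good} if its first $k-d$ terms form a member of $\G_d$, and let $\eta_d$ be the number of $d$-good blocks. By \eqref{eqnest}, $0$-good blocks are $1$-good, and $1$-good blocks are $2$-good. We claim that, for every order,
\begin{equation}\label{eqalt}
\eta_0+\eta_1\le s\qquad\text{or}\qquad\eta_2\le s.
\end{equation}

Suppose that both inequalities fail. Define the \emph{cost} of a $2$-good block to be the least $d$ for which it is $d$-good, and select the $s+1$ cheapest $2$-good blocks. Their total cost is at most $s+1$. This is clear if $\eta_1\ge s+1$, and otherwise the total cost equals
\[
(\eta_1-\eta_0)+2(s+1-\eta_1)=2(s+1)-(\eta_0+\eta_1)\le s+1.
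\]
So in each selected block of cost $d$ we can replace the last $d$ terms by elements of $[s+1]$, using no element twice. By \eqref{eqext}, this produces $s+1$ disjoint members of $\ff$. The contradiction proves \eqref{eqalt}.

Put $h:=s/\varphi^2$. Since $h+\varphi h=\varphi^2h=s$, it follows from \eqref{eqalt} that at least one of the three events $\eta_d\le\varphi^dh$ always occurs. On the other hand, by Lemma~\ref{lemvar}, \eqref{eqgrow} and \eqref{eqg},
\[
\Var[\eta_d]\le\E[\eta_d]\qquad\text{and}\qquad\E[\eta_d]=r\alpha_d\ge\varphi^dr\alpha_0\ge\varphi^dg.
\]
We may assume that $g>h$. For $b>0$, the function $x/(x-b)^2$ decreases on $(b,\infty)$. Hence Chebyshev's inequality gives
\[
1\le\sum_{d=0}^2\Pr[\eta_d\le\varphi^dh]
\le\sum_{d=0}^2\frac{\E[\eta_d]}{(\E[\eta_d]-\varphi^dh)^2}
\le\frac{(1+\varphi^{-1}+\varphi^{-2})\,g}{(g-h)^2}=\frac{2g}{(g-h)^2}.
\]
As $g\le s$, we conclude that $g-h\le\sqrt{2s}$.\qed

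\subsection{Proof of Lemma~\ref{lempay}}
Take a uniformly random sequence of $t$ pairwise disjoint $(k-1)$-subsets of $Y$, and let $X_i$ be the number of them that belong to $\ff(\{i\})$. Then $t\ge X_1\ge\ldots\ge X_{s+1}$.

There is always some $j\in\{0,\ldots,s\}$ with $X_{s+1-j}\le j$. Otherwise $X_{s+1}\ge1$, $X_s\ge2,\ldots,X_1\ge s+1$, so we could greedily pick distinct sets $C_i\in\ff(\{i\})$ from the sequence for $i=s+1,\ldots,1$, and the sets $C_i\cup\{i\}$ would be $s+1$ disjoint members of $\ff$. Let the random variable $J$ be the least such $j$. Then $X_{s+1}\le J\le s$ and
\[
X_1+\ldots+X_{s+1}\le(s-J)t+(J+1)J=st-J(t-1-J).
\]
Since $\E[X_i]=t|\ff(\{i\})|/\binom N{k-1}$ and $s\mu=t|\G_0|/\binom N{k-1}$, the inequality \eqref{eqgoal} will follow from
\begin{equation}\label{eqloss}
\E[J(t-1-J)]\ge s\mu.
\end{equation}

By \eqref{eqg}, we have $\E[X_{s+1}]=t\alpha_1\ge\mu$. Choose a constant $\theta\in[0,1]$ so that $Z:=\theta X_{s+1}$ has mean $\mu$. Then $Z\le J$, and Lemma~\ref{lemvar} gives $\Var[Z]\le\theta^2\E[X_{s+1}]\le\mu$. If $t\ge2s+1$, then $J(t-1-J)\ge sJ\ge sZ$, and \eqref{eqloss} follows.

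In the second case put $q:=s+\sqrt s$ and $D:=t-1-q$, so that the hypothesis reads $D-\mu\ge\frac12\sqrt s$. We have $0\le J\le q$ and
\[
J(t-1-J)=qJ+J(D-J)=qD+(q-J)(J-D).
\]
Using the first expression when $J\le D$ and the second when $J>D$, we see that
\[
J(t-1-J)\ge q\min\{J,D\}\ge q\min\{Z,D\}\ge q\Big(Z-\frac{(Z-\mu)^2}{2\sqrt s}\Big).
\]
The last step is obvious for $Z\le D$. For $Z>D$ it holds because $(Z-\mu)^2\ge4(Z-D)(D-\mu)\ge2\sqrt s\,(Z-D)$. Taking expectations,
\[
\E[J(t-1-J)]\ge(s+\sqrt s)\Big(1-\frac1{2\sqrt s}\Big)\mu=\Big(s+\frac{\sqrt s-1}2\Big)\mu\ge s\mu.
\]
This is \eqref{eqloss}. The proofs of Lemma~\ref{lempay} and of Theorems~\ref{golden} and~\ref{main} are complete.\qed

\section{Concluding remarks}

Let us explain informally where the golden ratio comes from. Suppose that $t=cs$ with $1<c<2$, and ignore terms of order $\sqrt s$. The densities $\alpha_0,\alpha_1,\alpha_2$ then grow by a factor of at least $c$ at each step, so the two alternatives in \eqref{eqalt} lead to $g/s\le1/(1+c)$ and $g/s\le1/c^2$, respectively. Lemma~\ref{lempay} requires $g/s\le1-1/c$. Each of the two bounds meets this requirement exactly when $c^2\ge c+1$, that is, when $c\ge\varphi$. A smaller constant would thus call for an additional idea, and it would be interesting to know whether an argument of comparable length can reach every $c>1$.

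\begin{thebibliography}{99}

\bibitem{BDE} B. Bollob\'as, D.E. Daykin and P. Erd\H os, \emph{Sets of independent edges of a hypergraph}, Quart. J. Math. Oxford (2) 27 (1976), 25--32.

\bibitem{CLZ} M. Cao, H. Liu and H. Zhang, \emph{A near-optimal linear range for the Erd\H os Matching Conjecture}, arXiv:2608.19118.

\bibitem{CSW} C. Chi, S. Sun and Y. Wang, \emph{A proof of the Erd\H os Matching Conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables}, arXiv:2610.16203.

\bibitem{E} P. Erd\H os, \emph{A problem on independent $r$-tuples}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 8 (1965), 93--95.

\bibitem{EG} P. Erd\H os and T. Gallai, \emph{On maximal paths and circuits of graphs}, Acta Math. Acad. Sci. Hungar. 10 (1959), 337--356.

\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford (2) 12 (1961), 313--320.

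\bibitem{F87} P. Frankl, \emph{The shifting technique in extremal set theory}, Surveys in Combinatorics, London Math. Soc. Lecture Note Ser. 123 (1987), 81--110.

\bibitem{F13} P. Frankl, \emph{Improved bounds for Erd\H os' Matching Conjecture}, J. Combin. Theory Ser. A 120 (2013), 1068--1072.

\bibitem{F17} P. Frankl, \emph{On the maximum number of edges in a hypergraph with given matching number}, Discrete Appl. Math. 216 (2017), 562--581.

\bibitem{FK} P. Frankl and A. Kupavskii, \emph{The Erd\H os Matching Conjecture and concentration inequalities}, J. Combin. Theory Ser. B 157 (2022), 366--400; arXiv:1806.08855.

\bibitem{I} E. Iarovikova, M. Koshelev, A. Kupavskii, F. Noskov, Y. Shubin, G. Sokolov, N. Terekhov and A. Tian, \emph{The Erd\H os matching conjecture for large $n$}, arXiv:2612.23446.

\bibitem{JP} K. Joag-Dev and F. Proschan, \emph{Negative association of random variables with applications}, Ann. Statist. 11 (1983), 286--295.

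\bibitem{LS} \emph{The Erd\H os matching theorem for large $s$}, preprint, arXiv:2612.23585.

\bibitem{R} \emph{On the Erd\H os matching conjecture and its rainbow version}, preprint, arXiv:2612.27190.

\end{thebibliography}

\end{document}
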